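\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Regular cellular resolutions beyond cointerval ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every quadratic monomial ideal with a linear resolution is shown to have a minimal resolution supported on a regular CW complex. The same holds for linear edge ideals of $d$--uniform hypergraphs with at most one \emph{gap}, a class which strictly contains the cointerval hypergraphs for every $d\ge2$. The polyhedral complex of Dochtermann and Engstr\"om is a resolution precisely for the linear ideals with no gap. The results are sharp: one gap can rule out every polyhedral complex, and two gaps can rule out every regular CW complex, already for a cubic ideal with linear quotients.
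\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{edge ideal} $I_H$ of a $d$--uniform hypergraph $H$ has one squarefree generator for each edge. Dochtermann and Engstr\"om \cite{DE} attached to $H$ a polyhedral complex $X_H$, and proved that it supports a minimal resolution of $I_H$ when $H$ is \emph{cointerval}. This extended the `complex of boxes' of Nagel and Reiner \cite{NR}. For $d=2$ their theorem covers the complements of interval graphs, whereas by Fr\"oberg's theorem \cite{F} the ideal $I_H$ has a linear resolution exactly when the complement of $H$ is chordal. They observed that $X_H$ can fail on this larger class, and asked for the exact range of their construction.

In this paper we build a regular CW complex $Z_H$ which supports a minimal resolution for \emph{every} graph with chordal complement, and for a corresponding class of hypergraphs. The hypothesis in degree $d$ is a local one. We define the \emph{gaps} of $H$, a subset of $\{1,\dots,d-1\}$ read off from the induced subgraphs on $d+1$ vertices. Cointerval hypergraphs have no gap, and a $2$--graph has at most one. Our main result, Theorem~\ref{thm:main}, says that $Z_H$ supports the linear strand of $I_H$ whenever $H$ has at most one gap. It then supports the whole minimal resolution if that resolution is linear.

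The number of gaps also marks the limits of such constructions. The complex $X_H$ is a resolution if and only if $I_H$ has a linear resolution and $H$ has no gap (Theorem~\ref{thm:box}), which answers the question from \cite{DE}. With one gap there may be no minimal polyhedral resolution at all (Theorem~\ref{thm:poly}). With two gaps, in any two prescribed positions, there may be no minimal regular one (Theorem~\ref{thm:two}). In particular, the statement that all linear monomial ideals generated in degree $d$ have regular cellular minimal resolutions is true for $d\le2$ and false for $d\geq3$.

The closest earlier work on graphs is by Horwitz \cite{Ho}, who obtained a regular cell structure for linear edge ideals under an additional combinatorial condition, and by Chen \cite{Ch}, who gave an algebraic minimal resolution for all of them. Ideals with linear quotients have minimal CW resolutions by Batzies and Welker \cite{BW}, but those complexes need not be regular. Dochtermann and Mohammadi \cite{DM} and Goodarzi \cite{G} proved regularity in the presence of a regular decomposition function. Other extensions of \cite{DE} appear in \cite{BBK}, and Moradi \cite{Mo} recently treated squarefree ideals of degree $n-2$ in $n$ variables. Linear strands of $d$--partite $d$--graphs, which have no gap when the parts are ordered consecutively, were described by Nematbakhsh \cite{Ne}; see also \cite{AV,Va}. On the negative side, Reiner and Welker \cite{RW} found a linear strand that cannot be written with coefficients $\pm1$, and Velasco \cite{Ve} found minimal resolutions supported on no CW complex. The idea of forcing a large coefficient in Theorem~\ref{thm:two} goes back to \cite{RW}. The point of our examples is that they attain the smallest possible degree and number of gaps.

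Section~\ref{sec:def} contains the definitions and a description of the linear strand. In Section~\ref{sec:complex} we construct $Z_H$ and compute its boundary maps. The main theorem and its consequences are proved in Section~\ref{sec:res}, and the obstructions in Section~\ref{sec:limits}. Section~\ref{sec:further} lists some remaining questions.

\section{Definitions}\label{sec:def}

A \emph{$d$--graph} $H$ on a finite set $V\subseteq\mathbb Z$ is a family of $d$--subsets of $V$, called edges. The order on $V$ is part of the data. Unless stated otherwise $d\ge2$. We write $U-u$ for $U\setminus\{u\}$ and $U_{<u}$ for $\{v\in U:v<u\}$, and $\sigma<\tau$ means $\max\sigma<\min\tau$. The \emph{$v$--layer} of $H$ is the $(d-1)$--graph of all $f$ such that $v<\min f$ and $\{v\}\cup f$ is an edge. Following \cite{DE}, all $1$--graphs are \emph{cointerval}, and a $d$--graph is cointerval if its layers are cointerval and the $j$--layer is contained in the $i$--layer whenever $i<j$. A $2$--graph is cointerval for some order exactly when its complement is an interval graph. We call a $2$--graph \emph{cochordal} if its complement is chordal.

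\begin{defn}
A number $j\in\{1,\dots,d-1\}$ is a \emph{gap} of $H$ if there are a set $T=\{t_0<\dots<t_d\}\subseteq V$ and indices $i<j<l$ such that $T-t_i$ and $T-t_l$ are edges of $H$ but $T-t_j$ is not.
\end{defn}

Fix a field $k$, let $S=k[x_v:v\in V]$, and let $I_H$ be generated by the monomials $\prod_{v\in e}x_v$ for the edges $e$. We identify squarefree monomials and multidegrees with subsets of $V$. The \emph{linear strand} of $I_H$ is the subcomplex of the minimal resolution spanned, in homological degree $i$, by the generators of total degree $d+i$. If this is the whole resolution we say that $I_H$, or $H$, is \emph{linear}.

A finite CW complex is \emph{regular} if each closed cell is a ball whose interior is the open cell and whose boundary is a union of cells. In such a complex a cell has incidence number $\pm1$ with each facet, and exactly two cells lie between a cell and a face of codimension two. Label the vertices of a regular CW complex $X$ by monomials, and each cell by the least common multiple of the labels of its vertices. Homogenizing the cellular chain complex gives a complex $\mathcal F_X$ of free $S$--modules, and we say that $X$ \emph{supports} $\mathcal F_X$. We use the criterion of Bayer and Sturmfels \cite{BS,MS}. Here $X_{\le\alpha}$ consists of the cells whose label divides $\alpha$.

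\begin{prop}\label{prop:BS}
The complex $\mathcal F_X$ resolves the ideal generated by the vertex labels if and only if every nonempty $X_{\le\alpha}$ is acyclic over $k$. The resolution is minimal if and only if no cell has the same label as one of its facets.
\end{prop}

For $U\subseteq V$ let $L_U(H)$ be the space of $k$--valued functions $z$ on the $d$--subsets of $U$ which vanish on non-edges and satisfy the \emph{cocycle identity}
\begin{equation}\label{eq:cocycle}
\sum_{j=0}^d(-1)^jz(T-t_j)=0\qquad\text{for all }T=\{t_0<\dots<t_d\}\subseteq U.
\end{equation}
Let $\mathcal L(H)$ be the complex with $\mathcal L_i=\bigoplus_{|U|=d+i}S[-U]\otimes L_U(H)$ and
\[
\partial z=\sum_{u\in U}(-1)^{|U_{<u}|}x_u\,z|_{U-u}.
\]
It is augmented to $I_H$ by sending the indicator function of an edge to its monomial. The following is a form of the description given by Reiner and Welker \cite{RW}.

\begin{lemma}\label{lem:strand}
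The complex $\mathcal L(H)$ is the linear strand of $I_H$.
\end{lemma}

\begin{proof}
We use induction on the homological degree $i$, the case $i=0$ being clear. All generators of the minimal resolution have squarefree degrees. For $|U|=d+i$, those of degree $U$ in position $i$ span a space which maps isomorphically onto the cycles of degree $U$ in $\mathcal L_{i-1}$. Write an element of this degree as $\sum_u(-1)^{|U_{<u}|}x_uz_u$ with $z_u\in L_{U-u}(H)$. For $i=1$ it is a cycle exactly when \eqref{eq:cocycle} holds. For $i\ge2$ it is a cycle exactly when $z_u$ and $z_v$ agree on $U-u-v$ for all $u,v$. In both cases this says that the $z_u$ are the restrictions of a unique $z\in L_U(H)$.
\end{proof}

For a $2$--graph, $L_U(H)$ consists of the functions $\delta g(uv)=g(v)-g(u)$, $u<v$, where $g:U\to k$ is constant on each component of the complement of $H$ restricted to $U$.

\section{The labeled complex and its boundary maps}\label{sec:complex}

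Let $\Delta_V$ be the simplex on $V$. For a graph $H$, the idea is to cut each face of $\Delta_V$ into chambers, one for each component of the complement of $H$ on that face. The walls between the chambers will support the resolution. To handle hypergraphs we do this over a base complex.

\subsection{Chambers and walls}

\begin{lemma}\label{lem:lens}
Let $Q$ be a closed $n$--ball and let $\psi:Q\to[0,\infty)$ be continuous and positive on the interior of $Q$. Then $\{(y,\lambda):y\in Q,\ 0\le\lambda\le\psi(y)\}$ is a closed $(n+1)$--ball with interior $\{(y,\lambda):y\in\operatorname{int}Q,\ 0<\lambda<\psi(y)\}$.
\end{lemma}

\begin{proof}
Take $Q$ to be the Euclidean unit ball, and let $N=\psi^{-1}(0)\subseteq\partial Q$. Put $\varphi(y)=\min_{w\in N}(1-\langle y,w\rangle)$, or $\varphi=1$ if $N$ is empty. This function is continuous, concave and nonnegative, with zero set $N$. The region under its graph is a convex body, so the claim holds for $\varphi$. Multiplying $\lambda$ by $\varphi(y)/\psi(y)$ for $y\notin N$, and fixing the points $(y,0)$ with $y\in N$, is a bijection between the two regions. It is continuous over $N$ because $\varphi$ vanishes there, so it is a homeomorphism.
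\end{proof}

Let $B$ be a finite regular CW complex. Suppose that for each cell $s$ of $B$ we are given a graph $\Gamma_s$ on $V$, with $\Gamma_{s'}\subseteq\Gamma_s$ whenever $s'$ is a face of $s$. An open cell $F$ of $B\times\Delta_V$ is a pair $(s,W)$ with $\emptyset\ne W\subseteq V$. Let $\Gamma_F$ be the subgraph of $\Gamma_s$ induced on $W$. Its \emph{root component} $C_0(F)$ is the one containing $\min W$. If $E\le F$ in the face order, then each component of $\Gamma_E$ lies in a unique component of $\Gamma_F$.

\begin{prop}\label{prop:walls}
There is a regular CW subdivision of $B\times\Delta_V$ in which each open cell $F$ is divided into the following cells: a \emph{chamber} $R(F,C)$ of dimension $\dim F$ for each component $C$ of $\Gamma_F$, and a \emph{wall} $Z(F,C)$ of dimension $\dim F-1$ for each component $C\ne C_0(F)$. Moreover:
\begin{itemize}
\item[(a)] $R(E,D)\le R(F,C)$ if and only if $E\le F$ and $D\subseteq C$;
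\item[(b)] $Z(F,C)$ is a face of $R(F,C)$ and $R(F,C_0(F))$, and of no other chamber in $F$;
\item[(c)] the walls form a subcomplex.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $|V|$. If $|V|=1$, every cell is a chamber. Otherwise let $r=\min V$ and $V'=V-r$. Subdivide $B\times\Delta_{V'}$ by induction, and let $Z'$ be the union of its walls. This is a closed set, so there is a continuous $\psi:B\times\Delta_{V'}\to[0,\frac12]$ with zero set $Z'$.

Write the points of $B\times\Delta_V$ as $[y,\lambda]$, where $y\in B\times\Delta_{V'}$ and $\lambda\in[0,1]$ is the barycentric coordinate of $r$. The point $[y,1]$ depends only on the projection of $y$ to $B$. At $\lambda=0$ we keep the given subdivision, and at $\lambda=1$ each cell $(s,\{r\})$ is a chamber. Every other cell has the form $F=(s,W'\cup\{r\})$ with $F'=(s,W')$ a cell of $B\times\Delta_{V'}$, and we use the same convention for $E$ and $E'$.

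The non-root components of $\Gamma_F$ are the components $C$ of $\Gamma_{F'}$ that contain no neighbor of $r$ in $\Gamma_s$. For these put
\begin{align*}
R(F,C)&=\{[y,\lambda]:y\in R(F',C),\ 0<\lambda<\psi(y)\},\\
Z(F,C)&=\{[y,\psi(y)]:y\in R(F',C)\}.
\end{align*}
Let $R(F,C_0(F))$ be the rest of $F$. We determine the closures of these sets.

For a component $C$ of $\Gamma_{F'}$ let $Q_C$ be the closed ball $\overline{R(F',C)}$. By (a) it consists of some walls, on which $\psi=0$, and of the chambers $R(E',D)$ with $E'\le F'$ and $D\subseteq C$, on which $\psi>0$. If $C$ is a non-root component of $\Gamma_F$, then each such $D$ is a non-root component of $\Gamma_E$, because $\Gamma_E\subseteq\Gamma_F$.

The closure of $Z(F,C)$ is the graph of $\psi$ over $Q_C$. It is a ball with interior $Z(F,C)$, and it consists of the walls in $Q_C$ and the walls $Z(E,D)$ for the pairs $(E',D)$ above. This proves (c).

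The closure of a non-root chamber $R(F,C)$ is the region under this graph. By Lemma~\ref{lem:lens} it is a ball with interior $R(F,C)$. It is the union of $Q_C$ and of the cells $R(E,D)$ and $Z(E,D)$ for the same pairs. This proves (a) for these chambers.

It remains to treat the root chamber. The balls $Q_C$ cover $\overline{F'}$ by (b), and two of them meet only inside $Z'$ by (a). So we get a continuous function $\psi_F$ on $\overline{F'}$ by setting $\psi_F=\psi$ on $Q_C$ if $C$ is a non-root component of $\Gamma_F$, and $\psi_F=0$ on the other $Q_C$. The map
\[
[y,\lambda]\longmapsto[y,\ \psi_F(y)+\lambda(1-\psi_F(y))]
\]
is a homeomorphism from $\overline F$ onto $\{[y,\lambda]\in\overline F:\lambda\ge\psi_F(y)\}$, and it carries $F$ onto the root chamber. Hence the closure of the root chamber is a ball with the correct interior. Its complement in $\overline F$ is $\{\lambda<\psi_F(y)\}$. This is the union of the chambers $R(E',D)$ and $R(E,D)$ in $\overline F$ for which $D$ lies in a non-root component of $\Gamma_F$. Thus the closure is a union of cells, and (a) holds for the root chamber. Property (b) is immediate from the descriptions of the closures.
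\end{proof}

\begin{example}
Let $B$ be a point and let $\Gamma$ be the edgeless graph on $\{1,2,3\}$. Each side of the triangle contains one wall, a point $12$, $13$ or $23$. The interior contains two walls, which are arcs joining $23$ to $12$ and to $13$. This path resolves $\langle x_1x_2,x_1x_3,x_2x_3\rangle$.
\end{example}

Orient the cells of $B\times\Delta_V$, and write $[F:E]$ for the incidence numbers. Give each chamber in $F$ the orientation of $F$, and orient $Z(F,C)$ so that its incidence number with $R(F,C)$ is $1$. For a function $g$ on the vertices of $\Gamma_F$ which is constant on components, define the chain
\[
\omega_F(g)=\sum_{C\ne C_0(F)}\bigl(g(C)-g(C_0(F))\bigr)\,Z(F,C).
\]

\begin{lemma}\label{lem:boundary}
We have $\partial\omega_F(g)=-\sum_E[F:E]\,\omega_E(g)$, where $E$ runs over the facets of $F$ and $g$ is restricted to $\Gamma_E$.
\end{lemma}

\begin{proof}
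Put $\rho_F(g)=\sum_Cg(C)R(F,C)$. The chain $\rho_F(1)$ is the subdivision of $F$, so $\partial\rho_F(1)=\sum_E[F:E]\rho_E(1)$. By (a), a chamber $R(E,D)$ in a facet $E$ is a face of just one chamber in $F$, the one with $C\supseteq D$. Their incidence number is therefore $[F:E]$. By (b), each wall in $F$ has incidence number $-1$ with the root chamber. Hence
\[
\partial\rho_F(g)=\omega_F(g)+\sum_E[F:E]\,\rho_E(g).
\]
Apply $\partial$ and use this formula for each $E$. The terms involving chambers cancel since $\partial^2=0$ in $B\times\Delta_V$, and the claim remains.
\end{proof}

\subsection{The complex $Z_H$}

Let $H$ be a $d$--graph and fix $p\in\{1,\dots,d-1\}$. Regard $(\Delta_V)^{d-1}$ as $B\times\Delta_V$, where the distinguished factor is the $p$th one and $B$ is the product of the others. Its cells are the products $\tau=\tau_1\times\dots\times\tau_{d-1}$ of nonempty subsets of $V$. For $s=(\tau_i)_{i\ne p}$, declare $u<v$ to be \emph{non-adjacent} in $\Gamma_s$ if, for all choices of $a_i\in\tau_i$, the sequence
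\[
a_1,\dots,a_{p-1},\,u,\,v,\,a_{p+1},\dots,a_{d-1}
\]
is strictly increasing and forms an edge of $H$. Shrinking the $\tau_i$ can only remove edges from $\Gamma_s$, so Proposition~\ref{prop:walls} applies. As before, $\Gamma_\tau$ is the graph induced on $\tau_p$.

\begin{defn}
The regular CW complex $Z_H$ is the subcomplex of walls in this subdivision of $(\Delta_V)^{d-1}$. The wall $Z(\tau,C)$ has label $\tau_1\cup\dots\cup\tau_{d-1}$.
\end{defn}

If $\tau$ contains a wall, then $\Gamma_\tau$ is disconnected. Every vertex of $\tau_p$ then has a non-neighbor, and so $\tau_1<\dots<\tau_{d-1}$. It follows that a wall with label $U$ has dimension $|U|-d$, and that the vertices of $Z_H$ correspond to the edges of $H$. We check in the proof of Theorem~\ref{thm:main} that the labels are the least common multiples of the vertex labels.

We orient a product $\tau$ of simplices $\tau_1<\dots<\tau_m$ with union $U$ by multiplying its product orientation by $(-1)^{\sum_i(i-1)|\tau_i|}$. Deleting $u\in\tau_i$ gives a facet $\tau-u$ if $|\tau_i|\ge2$. In the product orientation its incidence number is $(-1)^{|U_{<u}|-(i-1)}$, so with our convention
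\begin{equation}\label{eq:sign}
[\tau:\tau-u]=(-1)^{|U_{<u}|}.
\end{equation}

\section{Hypergraphs with at most one gap}\label{sec:res}

\subsection{Splitting the linear strand}

Let $A$ be a nonempty proper initial segment of $U\subseteq V$. Let $H_A$ be the $(d-1)$--graph on $U\setminus A$ whose edges are the sets $f$ such that $\{a\}\cup f$ is an edge of $H$ for all $a\in A$. For $y\in L_{U\setminus A}(H_A)$ define a function on the $d$--subsets of $U$ by
\[
(A*y)(e)=\begin{cases}y(e\setminus A)&\text{if }|e\cap A|=1,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:peel}
If $1$ is not a gap of $H$, then $L_U(H)=\bigoplus_AA*L_{U\setminus A}(H_A)$. If $j$ is a gap of $H_A$, then $j+1$ is a gap of $H$.
\end{lemma}

\begin{proof}
The function $A*y$ vanishes on non-edges. It satisfies \eqref{eq:cocycle}: for $|T\cap A|=1$ this is the identity for $y$, for $|T\cap A|=2$ two terms cancel, and otherwise all terms vanish.

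Now let $z\in L_U(H)$, and extend it to an alternating function on $d$--tuples. The cocycle identity then holds for all $(d+1)$--tuples. With $a=\max A$ and $a^+=\min(U\setminus A)$, put
\[
y_A(f)=z(a,f)-z(a^+,f)
\]
for each $(d-1)$--subset $f$ of $U\setminus A$, listed increasingly. Subtracting the identities for $(a,e)$ and $(a^+,e)$, where $e$ is a $d$--subset of $U\setminus A$, shows that $y_A$ satisfies the cocycle identity. For $b<\min f$, the sum of the $y_A(f)$ with $b\le\max A<\min f$ telescopes to $z(b,f)$. Thus $z=\sum_AA*y_A$. Conversely, any such expression forces the formula for $y_A$, so it is unique.

We must show that $y_A$ vanishes on a non-edge $f$ of $H_A$. Choose $b\in A$ such that $\{b\}\cup f$ is not an edge. It suffices to prove $z(b',f)=0$ for all $b'\in U$ with $b\le b'<\min f$. This is clear unless $\{b'\}\cup f$ is an edge, and then $b<b'$. In that case take $T=\{b,b'\}\cup f$. Here $T-t_0$ is an edge and $T-t_1$ is not. Since $1$ is not a gap, no $T-t_l$ with $l\ge2$ is an edge, and \eqref{eq:cocycle} reads $z(b',f)=0$.

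Finally, suppose that $T$ witnesses the gap $j$ of $H_A$. Choose $b\in A$ such that $\{b\}\cup(T-t_j)$ is not an edge of $H$. Then $\{b\}\cup T$ witnesses the gap $j+1$ of $H$.
\end{proof}

Reversing the order gives a second version of the lemma. If $d-1$ is not a gap, we may split off final segments, and every gap of the resulting $(d-1)$--graphs is a gap of $H$.

\subsection{Minimal cellular resolutions}

\begin{thm}\label{thm:main}
Let $H$ be a $d$--graph with no gap other than possibly $p$. Then the regular CW complex $Z_H$ supports the linear strand of $I_H$. If $I_H$ is linear, then $Z_H$ supports its minimal free resolution.

In particular $\beta_{|U|-d,U}(I_H)=\sum_\tau(c(\Gamma_\tau)-1)$, where $\tau$ runs over the partitions of $U$ into nonempty blocks $\tau_1<\dots<\tau_{d-1}$ and $c$ counts components.
\end{thm}

\begin{proof}
Let $\tau$ be such a partition, and let $g:\tau_p\to k$ be constant on the components of $\Gamma_\tau$. Define $z_{\tau,g}(e)=g(v)-g(u)$ if $e\cap\tau_p=\{u<v\}$ and $e$ meets every other block once, and $z_{\tau,g}(e)=0$ otherwise.

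Apply Lemma~\ref{lem:peel} $p-1$ times from the left. The resulting $(d-p+1)$--graphs have no gap other than $1$, so we can then apply it $d-p-1$ times from the right. For each $\tau$ we are left with a $2$--graph on $\tau_p$, namely the complement of $\Gamma_\tau$. By the description following Lemma~\ref{lem:strand}, the functions $z_{\tau,1_C}$ form a basis of $L_U(H)$. Here $C$ runs over the non-root components of $\Gamma_\tau$, and $1_C$ is the indicator function.

Hence $Z(\tau,C)\mapsto z_{\tau,1_C}$ is an isomorphism of graded modules $\mathcal F_{Z_H}\to\mathcal L(H)$, and it sends $\omega_\tau(g)$ to $z_{\tau,g}$. The restriction of $z_{\tau,g}$ to $U-u$ is zero if $\{u\}$ is a block, and is $z_{\tau-u,g}$ otherwise. By Lemma~\ref{lem:boundary} and \eqref{eq:sign}, the map anticommutes with the differentials. Multiplying it by $(-1)^i$ in homological degree $i$ gives an isomorphism of complexes. The $0$--dimensional walls all receive the same orientation sign, so the augmentations agree up to one overall sign. Now apply Lemma~\ref{lem:strand}.

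It remains to check the labels. The vertices of $Z(\tau,C)$ have labels contained in $U$. If $z_{\tau,1_C}(e)\ne0$, then restricting from $U$ to $e$ one element at a time shows that some chain of facets leads from $Z(\tau,C)$ to the vertex labeled $e$. These edges $e$ cover $U$, so $U$ is the least common multiple of the vertex labels.
\end{proof}

\begin{cor}\label{cor:graphs}
The linear strand of the edge ideal of any graph is supported on a regular CW complex. Every quadratic monomial ideal with a linear resolution, and in particular the edge ideal of every cochordal graph, has a minimal resolution supported on a regular CW complex.
\end{cor}

\begin{proof}
For $d=2$ the only possible gap is $1$, and cochordal graphs are linear by \cite{F}. A general quadratic monomial ideal polarizes to an edge ideal with the same Betti numbers. Depolarizing the labels turns a minimal cellular resolution of the latter into one of the former.
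\end{proof}

There is also a purely combinatorial extension of the theorem of \cite{DE} in every degree. Call a $d$--graph with $d>2$ \emph{cochordal} if its layers are cochordal and the $j$--layer is contained in the $i$--layer whenever $i<j$. Cointerval $d$--graphs are cochordal, since interval graphs are chordal.

\begin{cor}\label{cor:layers}
If $H$ is a cochordal $d$--graph, then $Z_H$ with $p=d-1$ supports a minimal resolution of $I_H$ over every field.
\end{cor}

\begin{proof}
Suppose $T-t_i$ is an edge and $i\le d-3$. Taking successive layers at $t_0,\dots,t_{i-1}$ gives a cochordal $(d-i)$--graph with the edge $t_{i+1}\cdots t_d$. Its layers are nested, so $t_it_{i+2}\cdots t_d$ is also an edge. Thus $T-t_{i+1}$ is an edge of $H$. By iteration, no $j\le d-2$ is a gap.

We prove linearity by induction on $d$ and $|V|$, starting from \cite{F}. Let $d>2$ and $r=\min V$. Let $I_1$ be the ideal of the $r$--layer, and let $I_2$ be the ideal of the cochordal $d$--graph induced on $V-r$. Both are linear by induction, and $I_2\subseteq I_1$ because the layers are nested. The exact sequence $0\to x_rI_2\to x_rI_1\oplus I_2\to I_H\to0$ shows that $I_H$ has regularity at most $d$.
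\end{proof}

If $H$ is cointerval, the first step of this proof works for $i=d-2$ as well, so $H$ has no gap. The next result therefore contains the main theorem of \cite{DE}. Recall that the cells of $X_H$ are the products of simplices $\sigma_1<\dots<\sigma_d$ all of whose transversals are edges of $H$.

\begin{thm}\label{thm:box}
The complex $X_H$ supports a resolution of $I_H$ if and only if $H$ has no gap and $I_H$ is linear. The resolution is then minimal.
\end{thm}

\begin{proof}
Suppose $H$ has no gap. Apply Lemma~\ref{lem:peel} $d-1$ times, and note that the cocycles of a $1$--graph are constant functions. We obtain a basis of $L_U(H)$ with one element for each cell of $X_H$ labeled $U$, namely the indicator function of the transversals of that cell. By \eqref{eq:sign} this identifies $\mathcal F_{X_H}$ with $\mathcal L(H)$, which is the minimal resolution if $I_H$ is linear.

Conversely, suppose $X_H$ supports a resolution. A cell labeled $U$ has dimension $|U|-d$, so the resolution is linear. For $|T|=d+1$, the complex $(X_H)_{\le T}$ is the subgraph of the path $T-t_0,\dots,T-t_d$ induced by the edges of $H$. It is empty or connected by Proposition~\ref{prop:BS}, so $T$ witnesses no gap.
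\end{proof}

\section{Obstructions}\label{sec:limits}

Suppose that $I_H$ is linear and that a regular CW complex $X$ supports its minimal resolution. By Lemma~\ref{lem:strand} there is an isomorphism $\mathcal F_X\to\mathcal L(H)$ sending each vertex to the indicator function of its edge. Write $z_c$ for the image of a cell $c$. The cells labeled $U$ have dimension $|U|-d$ and give a basis of $L_U(H)$. For such a cell of positive dimension,
\begin{equation}\label{eq:restrict}
z_c|_{U-u}=(-1)^{|U_{<u}|}\sum_{c'}[c:c']\,z_{c'},
\end{equation}
where $c'$ runs over the facets of $c$ labeled $U-u$.

\subsection{One gap: polyhedral complexes do not suffice}

For a graph $G$, let $G^{(2)}$ be obtained by replacing each vertex with two non-adjacent copies, and each edge with the four edges between the copies of its ends. In the complement the two copies are adjacent twins. Hence $G^{(2)}$ is cochordal if $G$ is, and the same holds for complements of interval graphs.

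\begin{thm}\label{thm:poly}
Let $G$ be a cochordal graph. Then a polyhedral complex supports the minimal resolution of $I_{G^{(2)}}$ if and only if the complement of $G$ is an interval graph.
\end{thm}

\begin{proof}
One direction is the theorem of \cite{DE}. For the other, suppose that the complement $\Gamma$ of $G$ is not an interval graph. By the theorem of Lekkerkerker and Boland \cite{LB}, $\Gamma$ has an \emph{asteroidal triple}: pairwise non-adjacent vertices $u,v,w$, any two of which are joined by a path avoiding the third and its neighbors. Fix one copy of each of them. Suppose a polyhedral complex $X$ supports the minimal resolution.

Take such a path from $u$ to $v$. Call $U$ \emph{admissible} if it consists of $u,v,w$ and at most one copy of each interior vertex of the path. Then $w$ is isolated in the complement of $G^{(2)}$ on $U$, so $\delta1_w$ is a nonzero element of $L_U$. We claim that it is proportional to $z_c$ for some cell $c$ labeled $U$.

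We argue by downward induction on $|U|$. If $U$ contains a copy of every interior vertex, there are two components and $\dim L_U=1$, so the claim holds. Otherwise let $a,a'$ be the copies of a missing vertex. By induction, $\delta1_w$ is represented up to scalars by cells $c$ and $c'$ labeled $U\cup\{a\}$ and $U\cup\{a'\}$. By \eqref{eq:restrict}, every cell that occurs in the expansion of $\delta1_w\in L_U$ is a facet of both $c$ and $c'$. Two distinct cells of equal dimension in a polyhedral complex share at most one facet. So only one cell occurs, which proves the claim.

Now take $U=\{u,v,w\}$. By symmetry each of $\delta1_u,\delta1_v,\delta1_w$ is proportional to a basis element of $L_U$. No two of them are proportional, but $\dim L_U=2$. This is a contradiction.
\end{proof}

\begin{example}
Only interior vertices of the paths need to be doubled. Start with a clique on $a,a',b,b',c,c'$ and add three vertices, joined to $\{a,a'\}$, $\{b,b'\}$ and $\{c,c'\}$ respectively. The complement is a cochordal graph on nine vertices with no minimal polyhedral resolution. Adding $d-2$ new smallest vertices to all of its edges gives a cochordal $d$--graph with the same property. By \cite{DE} it is not cointerval for any order, so Corollary~\ref{cor:layers} enlarges the cointerval class for every $d\ge2$.
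\end{example}

\subsection{Two gaps: regular complexes do not suffice}

We need a bound on cocycles and a test for linearity.

\begin{lemma}\label{lem:bound}
Suppose $I_H$ is linear over $\mathbb Q$, and a regular CW complex supports its minimal resolution over some field. Suppose that, over $\mathbb Q$, the space $L_V(H)$ is spanned by an integer valued function $z$ which takes the value $1$. Let $U_0\subset\dots\subset U_m=V$ be a chain with $U_0$ an edge and $|U_i\setminus U_{i-1}|\le2$. Then
\[
|z(U_0)|\le\prod_{i=1}^{m-1}\dim_{\mathbb Q}L_{U_i}(H).
\]
\end{lemma}

\begin{proof}
A finite complex that is acyclic over some field is acyclic over $\mathbb Q$. By Proposition~\ref{prop:BS} we may therefore assume $k=\mathbb Q$.

By \eqref{eq:restrict}, restricting $z_c$ from $U$ to $U-u$ gives coefficients in $\{0,\pm1\}$. The same is true for $U-u-v$. Indeed, the coefficient of $z_{c''}$ equals $\pm\sum[c:c'][c':c'']$, where we may sum either over the cells $c'$ labeled $U-u$ or over those labeled $U-v$. If it is nonzero, both sums contain a nonzero term. At most two cells lie between $c''$ and $c$, so each sum contains exactly one.

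Let $c$ be the cell labeled $V$. Restricting along the chain shows that $|z_c(U_0)|$ is at most the stated product. By \eqref{eq:restrict} the function $z_c$ is integer valued, so it is a nonzero integer multiple of $z$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $K$ be a linear $d$--graph on $V$. Let $N$ be a set of edges such that the functionals $z\mapsto z(e)$, $e\in N$, are linearly independent on $L_V(K)$. Then $H=K\setminus N$ is linear, and $\dim L_U(H)=\dim L_U(K)-|N[U]|$, where $N[U]=\{e\in N:e\subseteq U\}$.
\end{lemma}

\begin{proof}
Let $\mathcal C_U(H)$ be the simplicial cochain complex spanned by the subsets of $U$ that contain an edge of $H$. It is the degree $U$ part of the Koszul complex computing $\operatorname{Tor}(I_H,k)$. Thus $H$ is linear exactly when each $\mathcal C_U(H)$ has cohomology only in its lowest term, spanned by $d$--sets, where the cohomology is $L_U(H)$.

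Every $(d+1)$--set containing an edge of $K$ contains an edge of $H$, since otherwise \eqref{eq:cocycle} would be a dependence among the functionals. So $\mathcal C_U(K)/\mathcal C_U(H)=k^{N[U]}$, concentrated in the lowest term. The map $L_U(K)\to k^{N[U]}$ is onto, because its composite with restriction from $L_V(K)$ is onto. The long exact sequence gives both claims.
\end{proof}

\begin{thm}\label{thm:two}
Let $1\le p<q\le d-1$. There is a $d$--graph $H$ with no gaps other than $p$ and $q$ such that, over every field, $I_H$ is linear and no regular CW complex supports its minimal resolution. For $d=3$ there is such an ideal in eight variables which has linear quotients.
\end{thm}

\begin{proof}
\emph{A cubic example.} Let $K$ be the complete $3$--graph on $V=\{0,\dots,7\}$, which is cointerval and hence linear. An element $z\in L_V(K)$ is freely determined by the $21$ values $h_{ij}=z(0ij)$, $1\le i<j\le7$, through $z(ijl)=h_{jl}-h_{il}+h_{ij}$. Let $N$ consist of the twenty triples
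\begin{gather*}
023,\ 014,\ 024,\ 015,\ 025,\ 035,\ 016,\ 036,\ 047,\ 067,\\
123,\ 134,\ 345,\ 126,\ 246,\ 456,\ 567,\ 157,\ 127,\ 237,
\end{gather*}
and put $H=K\setminus N$. Vanishing on the first row sets ten of the $h_{ij}$ to zero. Each triple of the second row, taken in order, then determines one new value with coefficient $\pm1$. Starting from $h_{12}=1$ we find
\[
\begin{array}{c|cccccccccc}
ij&13&34&45&26&46&56&57&17&27&37\\\hline
h_{ij}&1&-1&1&-1&-1&-2&-2&-2&-3&-3
\end{array}
\]
The twenty conditions are thus independent over every field, and $H$ is linear by Lemma~\ref{lem:linear}. The space $L_V(H)$ is spanned by the function $z$ just found, which has $z(012)=1$ and $z(037)=-3$.

Consider the chain $037\subset0367\subset012367\subset V$. The two middle sets contain $2$ and $8$ members of $N$, so their spaces have dimensions $3-2=1$ and $10-8=2$. A regular complex would give $3\le1\cdot2$ by Lemma~\ref{lem:bound}, so none exists.

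To see that $I_H$ has linear quotients, note that for each $v\ge3$ the pairs $f$ with $\max f<v$ and $f\cup\{v\}\in N$ form a tree on $\{0,\dots,v-1\}$. The complement of a tree is cochordal, so its edge ideal has linear quotients \cite{HHZ}. List the edges of $H$ by decreasing largest vertex $v$, and use such an order within each group. Every triple in $\{0,\dots,v-1\}$ contains a pair outside the tree. So the group of $v$ contributes exactly $x_v$ to the colon ideal of each generator in a later group, and the order has linear quotients.

\smallskip
\emph{A quartic example.} Take vertices $a_0<\dots<a_3<b_0<\dots<b_3$, and let $K$ consist of the sets $(ij|lm)=\{a_i,a_j,b_l,b_m\}$ with $i<j$ and $l<m$. Then $I_K$ is a product of two linear ideals in disjoint variables, so it is linear. The identity \eqref{eq:cocycle} says that $z$ is a cocycle in each group of vertices separately. Hence the elements of $L_V(K)$ correspond to the $4\times4$ matrices $M$ whose $0$th row and column vanish, through
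\[
z(ij|lm)=M_{jm}-M_{jl}-M_{im}+M_{il}.
\]
Let $H=K\setminus N$, where $N$ consists of
\[
(01|01),\ (01|02),\ (02|01),\ (03|02),\ (03|13),\ (23|03),\ (23|12),\ (12|23).
\]
The first four conditions give $M_{11}=M_{12}=M_{21}=M_{32}=0$. Starting from $M_{33}=1$, the last four give in turn $M_{31}=1$, $M_{23}=1$, $M_{22}=-1$ and $M_{13}=2$. Again the conditions are independent over every field and $H$ is linear. The space $L_V(H)$ is spanned by a function with $z(03|03)=1$ and $z(01|03)=2$. In the chain $(01|03)\subset\{a_0,a_1,b_0,b_1,b_2,b_3\}\subset V$ the middle space has dimension $3-2=1$. Lemma~\ref{lem:bound} would give $2\le1$, so no regular complex exists.

\smallskip
\emph{Placing the gaps.} Adding new vertices to every edge multiplies the ideal by a monomial. This affects neither linearity nor the existence of a regular cellular minimal resolution. If $q=p+1$, add $p-1$ vertices before and $d-q-1$ vertices after the cubic example. If $q\ge p+2$, use the quartic example, with $p-1$ new vertices before the $a_i$, with $q-p-2$ between the $a_i$ and the $b_l$, and with $d-q-1$ after the $b_l$.

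A $(d+1)$--set $T$ that contains an edge contains all the new vertices. In the first case $T-t_j$ can be an edge only for $p-1\le j\le p+2$. In the second case $T$ has three vertices from one group and two from the other, and the possible $j$ lie in $\{p-1,p,p+1\}$ or in $\{q-1,q,q+1\}$ accordingly. So only $p$ and $q$ can be gaps.
\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:two} give a complete classification in terms of gaps.

\begin{cor}
Let $P\subseteq\{1,\dots,d-1\}$. Every linear $d$--graph whose gaps lie in $P$ has a minimal resolution supported on a regular CW complex if and only if $|P|\le1$.
\end{cor}

\section{Further questions}\label{sec:further}

\subsection{Chordal clutters}

The classes of Emtander \cite{Em} and Woodroofe \cite{W} were proposed in \cite{DE} as possible settings for a more general theorem. Each triple of $N$ in our cubic example contains a pair lying in no earlier triple, so $N$ is generalized chordal in Emtander's sense. Complements of such hypergraphs therefore need not have regular cellular minimal resolutions. Complements of cointerval hypergraphs are chordal in Woodroofe's sense by \cite{DGP}. We do not know whether the complement of every uniform clutter in Woodroofe's class has a regular cellular minimal resolution.

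\subsection{Powers and polytopes}

All powers of a linear edge ideal of a graph are linear \cite{HHZ}, and one can ask whether Corollary~\ref{cor:graphs} extends to them. Also, Theorem~\ref{thm:poly} decides the existence of a minimal polyhedral resolution only after the vertices are doubled. It would be interesting to characterize the cochordal graphs which themselves have one.

\begin{thebibliography}{99}

\bibitem{AV} A. Almousa and K. VandeBogert, \emph{Linear strands of initial ideals of determinantal facet ideals}, arXiv:2101.07279.

\bibitem{BW} E. Batzies and V. Welker, \emph{Discrete Morse theory for cellular resolutions}, J. Reine Angew. Math. 543 (2002), 147--168.

\bibitem{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998), 123--140.

\bibitem{BBK} B. Braun, J. Browder and S. Klee, \emph{Cellular resolutions of ideals defined by simplicial homomorphisms}, arXiv:1103.1275.

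\bibitem{Ch} R.-X. Chen, \emph{Minimal free resolutions of linear edge ideals}, J. Algebra 324 (2010), 3591--3613.

\bibitem{DE} A. Dochtermann and A. Engstr\"om, \emph{Cellular resolutions of cointerval ideals}, arXiv:1004.0713.

\bibitem{DGP} A. Dochtermann, B. Goeckner and M. Pavelka, \emph{Chordality, syzygies, and shellability for hypergraphic analogues of interval graphs}, arXiv:2606.28610.

\bibitem{DM} A. Dochtermann and F. Mohammadi, \emph{Cellular resolutions from mapping cones}, arXiv:1311.4599.

\bibitem{Em} E. Emtander, \emph{A class of hypergraphs that generalizes chordal graphs}, arXiv:0803.2150.

\bibitem{F} R. Fr\"oberg, \emph{On Stanley--Reisner rings}, Topics in Algebra, Banach Center Publ. 26, Part 2 (1990), 57--70.

\bibitem{G} A. Goodarzi, \emph{Cellular structure for the Herzog--Takayama resolution}, arXiv:1305.4302.

\bibitem{HHZ} J. Herzog, T. Hibi and X. Zheng, \emph{Monomial ideals whose powers have a linear resolution}, Math. Scand. 95 (2004), 23--32.

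\bibitem{Ho} N. Horwitz, \emph{Linear resolutions of quadratic monomial ideals}, J. Algebra 318 (2007), 981--1001.

\bibitem{LB} C. G. Lekkerkerker and J. Ch. Boland, \emph{Representation of a finite graph by a set of intervals on the real line}, Fund. Math. 51 (1962), 45--64.

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{Mo} S. Moradi, \emph{Minimal cellular resolutions of complementary edge ideals}, arXiv:2611.02168.

\bibitem{NR} U. Nagel and V. Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. 16(2) (2009), R3.

\bibitem{Ne} A. Nematbakhsh, \emph{Linear strands of edge ideals of multipartite uniform clutters}, arXiv:1805.11432.

\bibitem{RW} V. Reiner and V. Welker, \emph{Linear syzygies of Stanley--Reisner ideals}, Math. Scand. 89 (2001), 117--132.

\bibitem{Va} K. VandeBogert, \emph{Linear strands supported on regular CW complexes}, arXiv:2102.01114.

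\bibitem{Ve} M. Velasco, \emph{Minimal free resolutions that are not supported by a CW-complex}, J. Algebra 319 (2008), 102--114.

\bibitem{W} R. Woodroofe, \emph{Chordal and sequentially Cohen--Macaulay clutters}, Electron. J. Combin. 18(1) (2011), P208.

\end{thebibliography}

\end{document}
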